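\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Clique and cycle games on vertex sets]{A short proof of the threshold for clique and cycle games on vertex sets of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\eu}{\mathrm e}
\newcommand{\whp}{w.h.p.\ }

\begin{document}

\begin{abstract}
Kronenberg, Mond and Naor determined the threshold probability of the $(1:b)$ Maker-Breaker $H$-game on the vertex set of $G(n,p)$ when the maximum 1-density of $H$ is attained by a clique or a cycle, a triangle being allowed only for $b\ge2$. We give a short, self-contained proof of their theorem. It treats cliques and cycles together and needs no classification of subgraphs: Breaker waits for Maker's first vertex in a cluster of copies, explores the cluster greedily from that vertex, and reads off a pairing. The argument also covers all regular strictly 1-balanced graphs on at least four vertices. We observe that the conjectured extension to general strictly 1-balanced graphs fails for $K_4$ minus an edge.
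\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $(1:b)$ \emph{Maker-Breaker game} is played on a finite set, the \emph{board}, some of whose subsets are designated as \emph{winning sets}. The players move in turns until the board is exhausted. Maker claims one free element per move, and Breaker claims $b$ of them (or all that remain, if there are fewer). Maker wins if he ends up with an entire winning set, and otherwise Breaker wins. A game is \emph{Maker's win} if Maker has a winning strategy. The books \cite{Beck,HKSS} give an account of the subject.

In an \emph{$H$-game} the winning sets come from the copies of a fixed graph $H$ in a host graph. We are interested in the host graph $G\sim G(n,p)$, for which the relevant parameters of $H$ are the following.

\begin{definition}
The \emph{1-density} of a graph $H$ with $v(H)\ge2$ vertices and $e(H)$ edges is $d_1(H)=e(H)/(v(H)-1)$. Its \emph{maximum 1-density} is $m_1(H)=\max\{d_1(J): J\subseteq H,\ v(J)\ge2\}$. If $J=H$ is the only subgraph attaining this maximum, then $H$ is \emph{strictly 1-balanced}.
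\end{definition}

Games on the edge set of $G(n,p)$ were introduced by Stojakovi\'c and Szab\'o \cite{SS}. After the work of M\"uller and Stojakovi\'c \cite{MS} on cliques, Nenadov, Steger and Stojakovi\'c \cite{NSS} showed for a wide class of graphs $H$ that the $(1:1)$ $H$-game has the same threshold as the edge Ramsey property, which had been found by R\"odl and Ruci\'nski \cite{RR1,RR2}. For colorings of vertices, the Ramsey threshold is governed by $m_1(H)$.

\begin{theorem}[\L uczak, Ruci\'nski and Voigt \cite{LRV}]\label{thm:LRV}
For every $r\ge2$ and every graph $H$ containing a cycle there are $c,C>0$ with the following property. The probability that every $r$-coloring of the vertices of $G(n,p)$ has a monochromatic copy of $H$ tends to $1$ if $p\ge Cn^{-1/m_1(H)}$, and to $0$ if $p\le cn^{-1/m_1(H)}$.
\end{theorem}

\subsection{The vertex setting and the main theorem}

Kronenberg, Mond and Naor \cite{KMN} introduced the corresponding game. In the \emph{vertex $H$-game} on $G$ the board is $V(G)$, and Maker wins if the graph induced by his vertices contains a copy of $H$. The purpose of this paper is to give a simpler proof of their main result. It holds whichever player starts.

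\begin{maintheorem}[Theorem 1 in \cite{KMN}]\label{thm:main}
Let $k\ge3$ and $b\ge1$ be integers with $(k,b)\ne(3,1)$. Suppose that a graph $H$ has a subgraph $F\in\{K_k,C_k\}$ with $d_1(F)=m_1(H)$. Then, for suitable constants $c,C>0$,
\[
\lim_{n\to\infty}\Pr\left[\begin{array}{c}\text{the $(1:b)$ vertex $H$-game}\\ \text{on $G(n,p)$ is Maker's win}\end{array}\right]=
\begin{cases}
1 & p\ge Cn^{-1/m_1(H)},\\
0 & p\le cn^{-1/m_1(H)}.
\end{cases}
\]
\end{maintheorem}

Maker's side is the easy one, and for it we follow \cite{KMN}. It rests on the next lemma, which goes back to \cite{LRV} and is proved in Section~\ref{sec:pre}. As usual, \whp means with probability tending to $1$ as $n\to\infty$.

\begin{lemma}\label{lem:large}
For every $r\ge2$ and every graph $H$ with an edge there is $C>0$ such that, if $p\ge Cn^{-1/m_1(H)}$, then \whp any $\lfloor n/r\rfloor$ vertices of $G(n,p)$ span a copy of $H$.
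\end{lemma}

\begin{proof}[Proof of the 1-statement of Theorem~\ref{thm:main}]
Maker finishes every play with at least $\lfloor n/(b+1)\rfloor$ vertices. Apply Lemma~\ref{lem:large} with $r=b+1$.
\end{proof}

\subsection{Breaker's side}

The only earlier proof of the 0-statement that we know of is the one in \cite[Sections 3--5]{KMN}. It reduces $G$ to a core by a deletion algorithm, restricts the components of the core by separate first moment calculations for cliques and for cycles, and then determines which components can occur. The last step takes three case analyses, for large cliques, for triangles and for cycles. The one for cycles runs through a dozen or so auxiliary statements and ends with three exceptional graphs for $C_4$.

Our proof uses no core and never identifies a component. Group the vertices of $G$ into \emph{clusters}, the connected components of the hypergraph of copies of $F$. When Maker first claims a vertex of a cluster, Breaker explores the cluster starting from that vertex, each time adding a copy of $F$ with as few new vertices as possible. The new vertices of a step form a \emph{block}. By minimality, every copy of $F$ in the cluster contains a whole block, even if the exploration never used that copy. Blocks with at least two vertices are handled by pairing. If the cluster has at most $d_1(F)$ edges per vertex, then counting edges shows that at most $b+1$ blocks are single vertices. Breaker claims up to $b$ of them at once, and if one is left it can be absorbed into the pairing. It remains only to bound the density of the clusters of $G(n,p)$, which takes one first moment calculation.

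Several ingredients are borrowed. Pairings, and explorations that add one copy at a time, are both used in \cite{KMN}. Splitting a 0-statement into a density bound and a deterministic lemma is standard in random Ramsey theory \cite{LRV,RR1,NS,NPSS}, and was done for the edge game in \cite{NSS}. Our density bound is of this familiar kind, and the steps of zero and positive cost below correspond to the regular and degenerate steps of \cite{NS,NPSS}. Larcher \cite{Lar} solved the analogous game on a random hypergraph with independent edges by giving each edge a private set of vertices. This is not possible here, since copies of $F$ may overlap heavily. What is new is the exploration by smallest blocks, rooted at Maker's first vertex, and the strategy that it yields.

\subsection{Organization of the paper}

Section~\ref{sec:pre} records the properties of $F$ that we use and proves Lemma~\ref{lem:large}. Section~\ref{sec:tools} describes the exploration, and Section~\ref{sec:games} proves the 0-statement. Section~\ref{sec:concluding}, which is not needed for Theorem~\ref{thm:main}, discusses other graphs $F$. The only outside result used in the proof of Theorem~\ref{thm:main} is Janson's inequality.

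\section{Preliminaries}\label{sec:pre}

An \emph{$F$-copy} is a subgraph isomorphic to $F$, not necessarily induced. For $U\subseteq V(G)$ we write $G[U]$ for the subgraph induced by $U$, and $e(U)$ for its number of edges. The base of the natural logarithm is $\eu$, and $n$ is always sufficiently large.

\subsection{Cliques and cycles}

Until the end of Section~\ref{sec:games} we fix $k$, $b$ and $F$ as in Theorem~\ref{thm:main}. Let $\delta$ be the minimum degree of $F$ and let $\alpha=d_1(F)$, so that $e(F)=\alpha(k-1)$.

\begin{observation}\label{obs:F}
We have $\alpha>1$ and $\delta\ge2$. Moreover:
\begin{enumerate}[$(a)$]
\item for $1\le j\le k-1$, any $j$ vertices of $F$ span at most $\alpha(j-1)$ edges, with equality only if $j=1$;
\item $\delta-\alpha\ge\alpha/(b+1)$.
\end{enumerate}
\end{observation}

\begin{proof}
For $K_k$ we have $\alpha=k/2$, and $j$ vertices span $\frac j2(j-1)$ edges. For $C_k$ we have $\alpha=k/(k-1)$, and $j<k$ vertices span at most $j-1$ edges. It remains to check $(b)$. As $F$ is regular, $\delta k=2\alpha(k-1)$, and so $\delta-\alpha=\alpha(k-2)/k$. The ratio $(k-2)/k$ is at least $1/2$ if $k\ge4$. It equals $1/3$ if $k=3$, and in that case $b\ge2$.
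\end{proof}

\subsection{Random graph results}

\begin{theorem}[Janson's inequality, see Theorem 2.14 in \cite{JLR}]\label{thm:Janson}
Let $\mathcal S$ be a nonempty family of nonempty subsets of $E(K_n)$, and let $p>0$. Put $\mu=\sum_{A\in\mathcal S}p^{|A|}$ and $\bar\Delta=\sum p^{|A\cup A'|}$, where the second sum is over all ordered pairs $A,A'\in\mathcal S$ with $A\cap A'\neq\emptyset$, including $A=A'$. Then $G(n,p)$ contains no member of $\mathcal S$ with probability at most $\exp(-\mu^2/(2\bar\Delta))$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
We may assume that $H$ has no isolated vertices and, by monotonicity, that $p=Cn^{-1/m_1(H)}$, where $C\ge1$ is to be chosen. Implicit constants depend only on $H$ and $r$. Every $J\subseteq H$ with an edge has $e(J)\le m_1(H)(v(J)-1)$, and hence $n^{v(J)}p^{e(J)}\ge Cn$.

Fix a set $S$ of $\lfloor n/r\rfloor$ vertices, and apply Theorem~\ref{thm:Janson} to the edge sets of the $H$-copies in the complete graph on $S$. Here $\mu=\Theta(n^{v(H)}p^{e(H)})$. The pairs of copies whose intersection is isomorphic to a given $J$ contribute
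\[
O\big(n^{2v(H)-v(J)}p^{2e(H)-e(J)}\big)=O\big(\mu^2/(Cn)\big)
\]
to $\bar\Delta$. Thus $\mu^2/\bar\Delta=\Omega(Cn)$, and for large $C$ the set $S$ spans no $H$-copy with probability at most $\eu^{-n}$. A union bound over the at most $2^n$ choices of $S$ finishes the proof.
\end{proof}

\section{General tools: blocks and costs}\label{sec:tools}

In this section $G$ is an arbitrary graph.

\begin{definition}
Consider the hypergraph on $V(G)$ whose edges are the vertex sets of the $F$-copies in $G$. The vertex sets of its connected components are the \emph{clusters} of $G$. A cluster $U$ is \emph{sparse} if $e(U)\le\alpha|U|$.
\end{definition}

The clusters partition $V(G)$, and each $F$-copy lies inside one of them.

\begin{definition}
An \emph{exploration} of a cluster $U$ from a vertex $x\in U$ starts with $V_0=\{x\}$. While $V_{i-1}\ne U$, some $F$-copy has vertices both inside and outside $V_{i-1}$. Among all such copies choose one, $F_i$, with the fewest vertices outside $V_{i-1}$, and set
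\[
B_i=V(F_i)\setminus V_{i-1},\qquad V_i=V_{i-1}\cup B_i.
\]
The sets $B_1,B_2,\dots$ are the \emph{blocks}. A block of size one is a \emph{singleton}.
\end{definition}

The blocks partition $U\setminus\{x\}$, and each has between $1$ and $k-1$ vertices. We say that an $F$-copy in $U$ \emph{ends} in $B_i$ if $B_i$ is the last block that it meets. The next claim is the reason for taking blocks as small as possible.

\begin{claim}\label{cl:block}
If an $F$-copy $Q$ ends in $B_i$, then $B_i\subseteq V(Q)\subseteq V_i$.
\end{claim}

\begin{proof}
By definition $V(Q)\setminus V_{i-1}$ is a nonempty subset of $B_i$. As $|B_i|<k$, the copy $Q$ also meets $V_{i-1}$, so it was a candidate for $F_i$. By the choice of $F_i$, the subset is all of $B_i$.
\end{proof}

The edges of $G[V_i]$ that meet $B_i$ are the \emph{new edges} of step $i$. The \emph{cost} of this step, or of its block, is
\[
w_i=e(V_i)-e(V_{i-1})-\alpha|B_i|.
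\]
Summing over the first $i$ steps gives
\begin{equation}\label{eq:sum}
e(V_i)=\alpha(|V_i|-1)+w_1+\dots+w_i.
\end{equation}
In particular, $U$ is sparse if and only if the total cost of the exploration is at most $\alpha$.

\begin{claim}\label{cl:cost}
Every step of an exploration satisfies the following.
\begin{enumerate}[$(a)$]
\item $w_i\ge0$. If $w_i=0$, then $|B_i|=k-1$ and the new edges are exactly the edges of $F_i$.
\item If $B_i=\{z\}$, then $w_i\ge\alpha/(b+1)$. If equality holds, then $z$ has exactly $\delta$ neighbors in $V_{i-1}$.
\end{enumerate}
\end{claim}

\begin{proof}
The copy $F_i$ has $j=k-|B_i|$ vertices in $V_{i-1}$. By Observation~\ref{obs:F}$(a)$, at least $\alpha(k-1)-\alpha(j-1)=\alpha|B_i|$ of its edges are new, and strictly more unless $j=1$. This gives $(a)$. If $B_i=\{z\}$ and $z$ has $d$ neighbors in $V_{i-1}$, then $w_i=d-\alpha$, and $d\ge\delta$ because $z$ lies in $F_i$. So $(b)$ follows from Observation~\ref{obs:F}$(b)$.
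\end{proof}

\section{Maker-Breaker clique and cycle games}\label{sec:games}

\subsection{Breaker's strategy}

\begin{lemma}\label{lem:breaker}
If all clusters of a graph $G$ are sparse, then Breaker wins the $(1:b)$ vertex $F$-game on $G$, whichever player starts.
\end{lemma}

\begin{proof}
For every cluster $U$ and every $x\in U$ we find a set $Z\subseteq U\setminus\{x\}$ of at most $b$ vertices, and a family $\A$ of pairwise disjoint subsets of $U\setminus\{x\}$, each of size at most $b+1$, such that
\begin{equation}\label{eq:goal}
\text{every $F$-copy in $U$ meets $Z$ or has two vertices in one member of $\A$.}
\end{equation}

This suffices. When Maker first plays in a cluster $U$, say at $x$, Breaker fixes the corresponding $Z$ and $\A$ and claims all free vertices of $Z$. Whenever Maker later plays in some $A\in\A$, Breaker claims all free vertices of $A$. His other choices are arbitrary. Each move of Maker calls for at most one such reply, of at most $b$ vertices, so Breaker can do this in all clusters simultaneously. Maker gets no vertex of $Z$ and at most one vertex of each $A\in\A$. By \eqref{eq:goal} he gets no $F$-copy.

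To find $Z$ and $\A$, explore $U$ from $x$.

\medskip
\noindent\textbf{Case 1: there are at most $b$ singletons.}
Let $Z$ be their union, and let $\A$ consist of one pair of vertices from each other block. Every $F$-copy in $U$ contains a block by Claim~\ref{cl:block}, so \eqref{eq:goal} holds.

\medskip
\noindent\textbf{Case 2: there are at least $b+1$ singletons.}
The total cost is at most $\alpha$. By Claim~\ref{cl:cost}, there are therefore exactly $b+1$ singletons, each of cost exactly $\alpha/(b+1)$, and every other block has cost $0$ and size $k-1$.

Let $B_i=\{z\}$ be the first singleton. By Claim~\ref{cl:cost}$(b)$, the vertex $z$ has exactly $\delta\ge2$ neighbors in $V_{i-1}$. Choose such a neighbor $y\ne x$, and let $B$ be its block. Since $B$ precedes the first singleton, $|B|=k-1$. An $F$-copy that ends in $B_i$ lies in $V_i$ and contains $z$ together with at least $\delta$ neighbors of $z$. Hence it contains both $y$ and $z$.

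Let $Z$ be the union of the other $b$ singletons. Put into $\A$ one pair from each block of size $k-1$ other than $B$, and in addition:
\begin{itemize}
\item if $k\ge4$, the pair $\{y,z\}$ and one pair from $B\setminus\{y\}$;
\item if $k=3$, the triple $B\cup\{z\}$, which is allowed because $b\ge2$.
\end{itemize}
These sets are pairwise disjoint. A copy that ends in $B_i$ contains $\{y,z\}$, and a copy that ends in any other block contains that block. In each case \eqref{eq:goal} holds.
\end{proof}

\subsection{The clusters of the random graph}

\begin{lemma}\label{lem:sparse}
If $p\le\eu^{-3}n^{-1/\alpha}$, then \whp all clusters of $G\sim G(n,p)$ are sparse.
\end{lemma}

\begin{proof}
Both $\alpha$ and all costs belong to the set $W$ of nonnegative integer multiples of $1/(k-1)$. For $v\ge1$ and $w\in W$, a \emph{$(v,w)$-graph} is a graph with $v$ vertices and $\alpha(v-1)+w$ edges, whose edge set is the union of at most $v/(k-1)$ $F$-copies and at most $k^3w$ further edges.

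In any exploration, $G[V_i]$ is a $(v,w)$-graph with $v=|V_i|$ and $w=w_1+\dots+w_i$. Indeed, its number of edges is given by \eqref{eq:sum}. By Claim~\ref{cl:cost}$(a)$, a step of cost $0$ adds $k-1$ vertices and the edges of one $F$-copy. Any other step has cost $w_j\ge1/(k-1)$, and it adds $\alpha|B_j|+w_j\le\binom k2+w_j\le k^3w_j$ edges.

We count the $(v,w)$-graphs in $K_n$. There are at most $(\eu n/v)^v$ choices for the vertex set, and then at most $v^{2k^3w}$ choices for the further edges. The vertex set carries at most $v^k$ possible $F$-copies, so the number of choices for the unordered set of copies is at most
\[
\sum_{0\le r\le v/(k-1)}\frac{v^{kr}}{r!}\le v^v\sum_{r\ge0}\frac{v^r}{r!}=(\eu v)^v.
\]
Since $\alpha>1$ we have $np^\alpha\le\eu^{-3}$. Put $q=(3\ln n)^{2k^3}n^{-1/\alpha}=n^{-1/\alpha+o(1)}$. For $v\le3\ln n$, the expected number of $(v,w)$-graphs in $G$ is then at most
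\[
(\eu^2n)^v\,v^{2k^3w}\,p^{\alpha(v-1)+w}
=\eu^2n\,(\eu^2np^\alpha)^{v-1}\big(v^{2k^3}p\big)^w
\le n\,\eu^{3-v}q^w.
\]
Summing geometric series, with $w$ ranging over $W$, we get
\begin{align*}
\sum_{v\ge2\ln n}\ \sum_{w\ge0}n\,\eu^{3-v}q^w&=O(1/n),\\
\sum_{v\ge1}\ \sum_{w>\alpha}n\,\eu^{3-v}q^w&=O\big(nq^{\alpha+1/(k-1)}\big)=n^{-1/e(F)+o(1)}.
\end{align*}
So \whp every $(v,w)$-graph in $G$ with $v\le3\ln n$ has $v<2\ln n$ and $w\le\alpha$.

Assume that this holds, and explore any cluster. No $|V_i|$ lies in $[2\ln n,3\ln n]$, and each step adds fewer than $k$ vertices, so the exploration ends with fewer than $2\ln n$ vertices. Its total cost is therefore at most $\alpha$, and the cluster is sparse.
\end{proof}

\begin{proof}[Proof of the 0-statement of Theorem~\ref{thm:main}]
Take $c=\eu^{-3}$ and recall that $m_1(H)=\alpha$. By Lemmas~\ref{lem:breaker} and~\ref{lem:sparse}, \whp Breaker can keep Maker from claiming an $F$-copy, and hence from claiming an $H$-copy.
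\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

The analysis in \cite{KMN} gives some information beyond Theorem~\ref{thm:main} that ours does not. It yields better values of $c$ (any $c<1$ for cliques). It also applies to Client-Waiter games, whereas our strategy needs Breaker to claim the set $Z$ outright.

On the other hand, our proof covers more graphs. Conjecture~3 of \cite{KMN} asserts that Theorem~\ref{thm:main} holds for every strictly 1-balanced $F$ other than an edge, and other than a triangle when $b=1$. We obtain the following cases.

\begin{maintheorem}\label{thm:general}
Let $b\ge1$, and let $F\subseteq H$ be strictly 1-balanced with $v(F)\ge4$ and $d_1(F)=m_1(H)$. If the minimum degree of $F$ is at least $\frac{b+2}{b+1}d_1(F)$, then the conclusion of Theorem~\ref{thm:main} holds. In particular, it holds if $F$ is regular or if $b\ge e(F)-1$.
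\end{maintheorem}

\begin{proof}
The 1-statement was proved for all $H$ with an edge. Define $k$, $\alpha$ and $\delta$ as before. For $k\ge4$, Sections~\ref{sec:tools} and~\ref{sec:games} use nothing about $F$ beyond Observation~\ref{obs:F}. Its part $(a)$ holds because $F$ is strictly 1-balanced. Applying $(a)$ to the ends of an edge gives $\alpha>1$. Applying it to $F$ minus a vertex of minimum degree gives $\delta>\alpha$, and so $\delta\ge2$. Part $(b)$ is the degree assumption.

Finally, if $F$ is regular then $\delta-\alpha=\alpha(k-2)/k\ge\alpha/2$. In general, $\delta>\alpha$ implies $\delta-\alpha\ge1/(k-1)=\alpha/e(F)$.
\end{proof}

Some extra assumption is necessary, because the conjecture is false as stated. Let $D$ be the \emph{diamond}, that is, $K_4$ minus an edge. It is strictly 1-balanced with $m_1(D)=5/3$, so its conjectured threshold is $n^{-3/5}$. However, an enlarged version of the double diamond, which \cite{KMN} uses for the unbiased triangle game, lets Maker win earlier. Note that $11/18>3/5$.

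\begin{proposition}\label{prop:diamond}
If $p=\omega(n^{-11/18})$, then \whp the $(1:1)$ vertex $D$-game on $G(n,p)$ is Maker's win, whichever player starts.
\end{proposition}

\begin{proof}
Let $\Gamma$ consist of a path $y_1xy_2$ and two disjoint sets $Z_1,Z_2$ of four further vertices each, where every vertex of $Z_i$ is joined to $x$ and $y_i$. It has $11$ vertices and $18$ edges. A subgraph $J\subseteq\Gamma$ that maximizes $e(J)/v(J)$ has minimum degree at least $2$. So it consists of $x$, of $s\in\{1,2\}$ of the vertices $y_i$, and of $t\le4s$ other vertices, and
\[
\frac{e(J)}{v(J)}\le\frac{s+2t}{1+s+t}\le\frac{9s}{1+5s}\le\frac{18}{11}.
\]
By \cite[Theorem 3.4]{JLR}, a fixed graph all of whose nonempty subgraphs satisfy $e(J)/v(J)\le\rho$ appears \whp in $G(n,p)$ when $p=\omega(n^{-1/\rho})$. Thus \whp there are two vertex disjoint $\Gamma$-copies.

In his first move Maker claims $x$ in a copy that Breaker has not touched. After Breaker's reply, one of the sets $\{y_i\}\cup Z_i$ is still entirely free. Maker claims this $y_i$, and in his next two moves he claims two of the four vertices of $Z_i$. His four vertices span a diamond.
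\end{proof}

\begin{question}
For which strictly 1-balanced graphs $F$ and which $b$ is $n^{-1/m_1(F)}$ the threshold of the $(1:b)$ vertex $F$-game? Is $n^{-11/18}$ the threshold of the unbiased diamond game?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beck}
J. Beck, \textbf{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{HKSS}
D. Hefetz, M. Krivelevich, M. Stojakovi\'c, and T. Szab\'o, \textbf{Positional Games}, Birkh\"auser, 2014.

\bibitem{JLR}
S. Janson, T. \L uczak, and A. Ruci\'nski, \textbf{Random Graphs}, Wiley, 2000.

\bibitem{KMN}
G. Kronenberg, A. Mond, and A. Naor, ``$H$-games played on vertex sets of random graphs'', arXiv:1901.00351 (2019).

\bibitem{Lar}
M. Larcher, ``Maker-Breaker games on random hypergraphs'', arXiv:2011.13217 (2020).

\bibitem{LRV}
T. \L uczak, A. Ruci\'nski, and B. Voigt, ``Ramsey properties of random graphs'', Journal of Combinatorial Theory Series B 56 (1992), 55--68.

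\bibitem{MS}
T. M\"uller and M. Stojakovi\'c, ``A threshold for the Maker-Breaker clique game'', Random Structures and Algorithms 45 (2014), 318--341.

\bibitem{NPSS}
R. Nenadov, Y. Person, N. \v{S}kori\'c, and A. Steger, ``An algorithmic framework for obtaining lower bounds for random Ramsey problems'', Journal of Combinatorial Theory Series B 124 (2017), 1--38.

\bibitem{NS}
R. Nenadov and A. Steger, ``A short proof of the random Ramsey theorem'', Combinatorics, Probability and Computing 25 (2016), 130--144.

\bibitem{NSS}
R. Nenadov, A. Steger, and M. Stojakovi\'c, ``On the threshold for the Maker-Breaker $H$-game'', Random Structures and Algorithms 49 (2016), 558--578.

\bibitem{RR1}
V. R\"odl and A. Ruci\'nski, ``Lower bounds on probability thresholds for Ramsey properties'', in Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1, Bolyai Society Mathematical Studies, 1993, 317--346.

\bibitem{RR2}
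V. R\"odl and A. Ruci\'nski, ``Threshold functions for Ramsey properties'', Journal of the American Mathematical Society 8 (1995), 917--942.

\bibitem{SS}
M. Stojakovi\'c and T. Szab\'o, ``Positional games on random graphs'', Random Structures and Algorithms 26 (2005), 204--223.

\end{thebibliography}

\end{document}
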